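# Exact Amplitudes of the Fundamental and Combination dHvA Frequencies in Canonical Multiband Fermi Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate exactly all Fourier amplitudes of the dHvA oscillations in a closed two-dimensional metal with any number of parabolic bands. The result holds at any temperature, level broadening and background density of states, and includes a repulsive Landau interaction between the band densities. Each amplitude factorizes into one-band integrals, and the total spectral power keeps its Lifshitz-Kosevich value. Without the interaction, a family of combination frequencies vanishes identically, and the fundamental frequency obeys a two-sided bound that fixes its robustness against background, disorder and temperature.

PACS: 71.18.+y, 71.10.Ay, 71.70.Di

Alexandrov and Bratkovsky [1] predicted that a two-dimensional metal with several bands and a fixed number of electrons [canonical ensemble (CE)] has de Haas-van Alphen (dHvA) frequencies which are absent at fixed chemical potential [grand canonical ensemble (GCE)]. They are integer combinations $f_{\mathbf k}=\sum_\alpha k_\alpha F_\alpha$ of the band frequencies, and they include the fundamental frequency $F=F_1+\dots+F_N$. In Ref. [2] these authors argued, from numerical spectra of two and three undamped bands, that $F$ survives a large background of non-quantized states and a finite level width. Combination frequencies were confirmed numerically [3] and observed in a quantum well [4]. They now have to be distinguished from several other non-Onsager oscillations [5], which requires knowing their amplitudes.

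The obstacle is that the chemical potential obeys a transcendental equation involving all bands. The one-band equation has been studied in detail [6]. For several bands, the available formulas with damping or background are expansions in the oscillating part of the chemical potential [7-9], and their accuracy has been disputed [8,10]. The strongest exact result known to us is that of Fortin, Perez and Audouard [11]. They found the full spectrum for *two* bands with *no* background, *no* broadening and *zero* temperature, together with a high-temperature expansion. Interactions have been treated to first order for layered metals [12], and in the low- and high-temperature limits for a one-component Fermi liquid [13]. Here we remove all four restrictions of Ref. [11] and include the Landau interaction between band densities to all orders.

Let us first explain why this is possible. A Fourier amplitude is an integral over the unperturbed phases $2\pi F_\alpha/H$. If one integrates over the true phases instead, the self-consistency equation never has to be solved. This substitution is familiar from Kepler's equation. It has been used for the magnetic interaction of a single orbit [14] and for multifrequency nonlinear sound [15]. Its many-variable form is Lagrange-Good inversion, whose connection with sums over trees is known in combinatorics [16]. In our problem each column of the Jacobian depends on one band only, so the bands separate.

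Consider bands $\alpha=1,\dots,N$ with Landau levels $\Delta_\alpha+\hbar\omega_\alpha(n+\frac12)$, each holding $pH$ states per unit area, where $p=e/2\pi\hbar c$. The mean density of states (DOS) of a band is $g_\alpha=m_\alpha/2\pi\hbar^2$, and there is a constant background DOS $g_{bkg}\ge0$. We put

$$g_0=\sum_\alpha g_\alpha,\qquad g=g_0+g_{bkg},\qquad \eta=g_0/g,\qquad b=pH/2\pi .$$

Far from the band edge, and up to a smooth term independent of its chemical potential $\mu_\alpha$, a band has the standard potential [14]

$$\Omega_\alpha=-\frac{g_\alpha}{2}(\mu_\alpha-\Delta_\alpha)^2-\frac{b^2}{g_\alpha}w_\alpha(\phi_\alpha),\qquad \phi_\alpha=\frac{g_\alpha(\mu_\alpha-\Delta_\alpha)}{b}. \tag{1}$$

Here $w_\alpha$ is periodic with zero mean, and

$$s_\alpha(\phi)\equiv w_\alpha'(\phi)=2\sum_{r\ge1}\frac{(-1)^r}{r}R_{\alpha r}\sin r\phi . \tag{2}$$

The factors $R_{\alpha r}$ are the Lifshitz-Kosevich (LK) reduction factors for temperature and for an arbitrary symmetric line shape [17]. The quantity $g_\alpha(1+s'_\alpha)$ is the thermally averaged DOS. Hence at $T>0$ the function $s_\alpha$ is smooth and $1+s_\alpha'>0$. Zero temperature is obtained as a limit [18].

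Let $\mu_0$ and $n^0_\alpha=g_\alpha(\mu_0-\Delta_\alpha)=pF_\alpha$ be the chemical potential and the band densities in zero field, and let $\delta$ denote deviations from them. We describe the interaction by the Landau energy $\frac12\sum U_{\alpha\beta}\delta n_\alpha\delta n_\beta$, with $U$ symmetric and positive semidefinite. The model of Refs. [1,2] is $U=0$. In equilibrium

$$\delta\mu_\alpha=\delta\mu-(U\delta\mathbf n)_\alpha,\qquad \delta n_\alpha=g_\alpha\delta\mu_\alpha+bs_\alpha,\qquad \sum_\alpha\delta n_\alpha+g_{bkg}\delta\mu=0. \tag{3}$$

Write $\hat g=\mathrm{diag}(g_\alpha)$, $\mathbf u=(1,\dots,1)^T$ and $\chi_0=(\hat g^{-1}+U)^{-1}$. The first two equations give $\delta\mathbf n=\chi_0(\mathbf u\,\delta\mu+b\hat g^{-1}\mathbf s)$. The third then gives $\delta\mathbf n=b\chi\hat g^{-1}\mathbf s$ and $\delta\mu_\alpha=-b(V\mathbf s)_\alpha$, where

$$\chi=\chi_0-\frac{\chi_0\mathbf u\mathbf u^T\chi_0}{g_{bkg}+\mathbf u^T\chi_0\mathbf u},\qquad V=\hat g^{-1}-\hat g^{-1}\chi\hat g^{-1}. \tag{4}$$

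The Schwarz inequality and $U\ge0$ give $0\le\chi\le\chi_0\le\hat g$, so that $0\le V\le\hat g^{-1}$ as quadratic forms. For $U=0$ all elements of $V$ equal $1/g$, and the free GCE corresponds to $V=0$. The self-consistency condition becomes

$$\theta_\alpha\equiv\frac{2\pi F_\alpha}{H}=\phi_\alpha+g_\alpha\sum_\beta V_{\alpha\beta}s_\beta(\phi_\beta). \tag{5}$$

The free energy has three parts. Up to smooth terms, a band contributes

$$\Omega_\alpha+\mu_\alpha n_\alpha=(\mu_0+\delta\mu_\alpha)\delta n_\alpha-\tfrac12g_\alpha\delta\mu_\alpha^2-b^2w_\alpha/g_\alpha .$$

The background contributes $(\mu_0+\frac12\delta\mu)g_{bkg}\delta\mu$, and the interaction contributes $\frac12\sum(\delta\mu-\delta\mu_\alpha)\delta n_\alpha$. The terms containing $\mu_0$ and $\delta\mu$ cancel by particle conservation. What remains is $b^2\Phi(\boldsymbol\theta)$, with

$$\Phi=-\sum_\alpha\frac{w_\alpha(\phi_\alpha)}{g_\alpha}-\frac12\mathbf s^TV\mathbf s,\qquad \frac{\partial\Phi}{\partial\theta_\alpha}=-\frac{s_\alpha(\phi_\alpha)}{g_\alpha}. \tag{6}$$

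The second relation follows by differentiating the first and using Eq. (5).

Equation (5) has a unique solution. With $\hat s'=\mathrm{diag}(s'_\alpha)$, its Jacobian is $J=\det(1+\hat gV\hat s')=\det\Lambda$, where

$$\Lambda=\left(1-V^{1/2}\hat gV^{1/2}\right)+V^{1/2}\hat g(1+\hat s')V^{1/2}.$$

Both terms are positive semidefinite. The second vanishes only on vectors annihilated by $V$, and on those the first is the identity. Therefore $J>0$. The map $\boldsymbol\phi\to\boldsymbol\theta$ of the $N$-dimensional torus has degree one, because scaling $V$ to zero deforms it into the identity. A map of degree one with a positive Jacobian is one-to-one and has a smooth inverse.

We can therefore expand $\Phi=\sum_{\mathbf k}\Phi_{\mathbf k}e^{i\mathbf k\cdot\boldsymbol\theta}$ over integer vectors $\mathbf k$. The coefficients depend on the field only through the $R_{\alpha r}$. They are real because $\Phi$ is even. The oscillating moment is $-\partial(b^2\Phi)/\partial H$. In the semiclassical limit only the phases need to be differentiated, which gives

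$$M=-\frac{p^2}{2\pi}\sum_\alpha\frac{F_\alpha}{g_\alpha}s_\alpha(\phi_\alpha)=-\frac{p^2}{2\pi}\sum_{\mathbf k}f_{\mathbf k}\Phi_{\mathbf k}\sin\frac{2\pi f_{\mathbf k}}{H}. \tag{7}$$

If the $F_\alpha$ are commensurate, terms of equal frequency are to be added.

We now calculate $\Phi_{\mathbf k}$. For each band define

$$G_\alpha(k,q)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ik\phi-iqs_\alpha(\phi)}d\phi,\qquad h_\alpha(k,q)=\frac{G_\alpha(k,q)}{q}\quad(k\neq0). \tag{8}$$

Both functions are real for real $q$. Since $G_\alpha(k,0)=0$ for $k\ne0$, the function $h_\alpha$ is regular at $q=0$, where it equals $(-1)^{k+1}R_{\alpha|k|}/k$. The derivative of the periodic integrand integrates to zero, and so

$$\frac1{2\pi}\int_{-\pi}^{\pi}s_\alpha'\,e^{-ik\phi-iqs_\alpha}d\phi=-\frac kq\,G_\alpha(k,q). \tag{9}$$

Introduce the average over the torus

$$Z_{\mathbf k}(\boldsymbol\lambda)=\left\langle e^{-i\mathbf k\cdot\boldsymbol\theta-i\boldsymbol\lambda\cdot\mathbf s}\right\rangle_{\boldsymbol\theta},$$

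and put $a_\alpha=k_\alpha g_\alpha$, $\mathbf q=V\mathbf a$ and $\mathbf Q=\mathbf q+\boldsymbol\lambda$. Equation (5) gives $\mathbf k\cdot\boldsymbol\theta=\mathbf k\cdot\boldsymbol\phi+\mathbf q\cdot\mathbf s$. Changing variables, we have

$$Z_{\mathbf k}=\Big\langle\det\big[\delta_{\alpha\beta}+g_\alpha V_{\alpha\beta}s'_\beta(\phi_\beta)\big]\prod_\gamma e^{-ik_\gamma\phi_\gamma-iQ_\gamma s_\gamma(\phi_\gamma)}\Big\rangle_{\boldsymbol\phi}.$$

The determinant is linear in each column, and column $\beta$ depends only on $\phi_\beta$. We may thus average column by column. When all $Q_\beta\ne0$, Eq. (9) yields

$$Z_{\mathbf k}=\det\left[\delta_{\alpha\beta}-\frac{g_\alpha V_{\alpha\beta}k_\beta}{Q_\beta}\right]\prod_\gamma G_\gamma(k_\gamma,Q_\gamma). \tag{10}$$

Let $\mathbf k\neq0$, and let $S$ be the set of bands with $k_\alpha\ne0$. The other columns are unit columns, so the determinant reduces to $S$. Multiplying row $\alpha$ by $k_\alpha$ and column $\beta$ by $g_\beta Q_\beta$, we find

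$$Z_{\mathbf k}=\det{}_S\big[L_{\alpha\beta}+a_\alpha\lambda_\alpha\delta_{\alpha\beta}\big]\prod_{\alpha\in S}\frac{h_\alpha(k_\alpha,Q_\alpha)}{a_\alpha}\prod_{\alpha\notin S}G_\alpha(0,Q_\alpha), \tag{11}$$

where $L_{\alpha\beta}=a_\alpha q_\alpha\delta_{\alpha\beta}-a_\alpha V_{\alpha\beta}a_\beta$. By continuity this holds for all $\boldsymbol\lambda$.

The matrix $L$ is symmetric and its rows sum to zero, so $\det L=0$. By Kirchhoff's theorem [19], each of its principal minors of order $|S|-1$ equals

$$\mathcal T_{\mathbf k}=\sum_{\text{trees}}\ \prod_{\text{edges }(\alpha\beta)}a_\alpha V_{\alpha\beta}a_\beta .$$

The sum runs over all trees with vertex set $S$, and $\mathcal T_{\mathbf k}=1$ for a single vertex. Now differentiate Eq. (11) with respect to $\lambda_\gamma$, $\gamma\in S$, at $\boldsymbol\lambda=0$. On the right only the derivative of the determinant survives, and it equals $a_\gamma\mathcal T_{\mathbf k}$. On the left we obtain $-i\langle s_\gamma e^{-i\mathbf k\cdot\boldsymbol\theta}\rangle$, which is $-a_\gamma\Phi_{\mathbf k}$ by Eq. (6). Hence

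$$\boxed{\ \Phi_{\mathbf k}=-\mathcal T_{\mathbf k}\prod_{\alpha\in S}\frac{h_\alpha(k_\alpha,q_\alpha)}{k_\alpha g_\alpha}\prod_{\alpha\notin S}G_\alpha(0,q_\alpha)\ } \tag{12}$$

This is our main result. No self-consistent quantity is left in it, and nothing has been expanded in the damping factors or in $V$.

For $U=0$ all $q_\alpha$ are equal to

$$\kappa=\frac1g\sum_\alpha k_\alpha g_\alpha .$$

Cayley's formula [19], $\sum_{\text{trees}}\prod_{\text{edges}}a_\alpha a_\beta=(\sum_S a_\alpha)^{|S|-2}\prod_S a_\alpha$, then gives

$$\Phi_{\mathbf k}=-\frac{1}{g\kappa^2}\prod_{\alpha=1}^NG_\alpha(k_\alpha,\kappa). \tag{13}$$

At $\kappa=0$ the limit is understood. Each band in $S$ supplies one power of $\kappa$ in this limit. It follows that *a combination of three or more bands with $\sum k_\alpha m_\alpha=0$ is absent at every temperature, broadening and background*. A combination of two bands with $\kappa=0$ has exactly the amplitude $-h_\alpha(k_\alpha,0)h_\beta(k_\beta,0)/g$ of the second-order theory [7].

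Equation (10) also contains a sum rule, valid with the interaction. At $\mathbf k=0$ it reads $\langle e^{-i\boldsymbol\lambda\cdot\mathbf s}\rangle_{\boldsymbol\theta}=\prod_\alpha G_\alpha(0,\lambda_\alpha)$. The $s_\alpha$ are therefore statistically independent on the torus, with the same distributions as in the free GCE. By Eq. (7), the whole distribution of values of $M$ is independent of the ensemble, of $g_{bkg}$ and of $U$, at given $F_\alpha$, $m_\alpha$ and $R_{\alpha r}$. In particular, Parseval's identity gives

$$\sum_{\mathbf k}f_{\mathbf k}^2\Phi_{\mathbf k}^2=2\sum_\alpha\frac{F_\alpha^2}{g_\alpha^2}\sum_{r\ge1}\frac{R_{\alpha r}^2}{r^2}. \tag{14}$$

For rationally independent $F_\alpha$, the torus average is the average over $1/H$ at fixed damping factors. The combination lines then gain exactly the power that the ordinary harmonics lose. The mean-square signal can be analysed with the LK formula even when the individual lines cannot, and without knowing the background.

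Let us now set $U=0$ and examine the fundamental frequency and its harmonics, $\mathbf k=r\mathbf u$. For these $\kappa=r\eta$, and

$$\Phi_{rF}=-\frac1{g_0\eta r^2}\prod_\alpha G_\alpha(r,r\eta). \tag{15}$$

In a clean metal at $T=0$ we have $s_\alpha=-\phi$ for $|\phi|<\pi$. Equations (13) and (15) become

$$\Phi_{\mathbf k}=-\frac1{g\kappa^2}\prod_{\alpha=1}^N\frac{\sin\pi(\kappa-k_\alpha)}{\pi(\kappa-k_\alpha)},\qquad \Phi_F=-\frac1{g_0\eta}\left[\frac{\sin\pi\eta}{\pi(1-\eta)}\right]^N. \tag{16}$$

For $N=2$ and $g_{bkg}=0$, the first formula reproduces the amplitudes in Eq. (32) of Ref. [11]. The second depends on the bands only through their number and total mass. Near $\eta=1$ it gives $g_0|\Phi_F|=1+(1-\eta)+O((1-\eta)^2)$, so a weak background *enhances* the fundamental harmonic. At $g_{bkg}=g_0$ the harmonic retains a fraction $2(2/\pi)^N$ of its amplitude, which is 0.81 for two bands and 0.52 for three.

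Collision broadening can also be treated in closed form. For Lorentzian levels of half-width $\Gamma_\alpha$ at $T=0$, we have $R_{\alpha r}=\rho_\alpha^r$ with $\rho_\alpha=e^{-2\pi\Gamma_\alpha/\hbar\omega_\alpha}$. Summing Eq. (2) gives $e^{-iqs}=(1+\rho e^{i\phi})^q(1+\rho e^{-i\phi})^{-q}$. The binomial expansion yields, for $k\ge0$,

$$G(k,q)=\sum_{j\ge0}\binom q{k+j}\binom{-q}{j}\rho^{k+2j}=\binom qk\rho^k\,{}_2F_1(q,k-q;k+1;\rho^2), \tag{17}$$

and $G(-k,q)=G(k,-q)$. In particular $G(r,r)=\rho^r$, so that without background

$$\Phi_{rF}=-\frac{(\rho_1\rho_2\cdots\rho_N)^r}{g_0r^2}. \tag{18}$$

The fundamental series has a pure Dingle form in which the exponents of all bands add.

This clarifies the dispute of Refs. [8,10]. For two bands of equal mass at $T=0$ and without background, Ref. [10] found numerically that the second-order amplitudes of $F_1\pm F_2$ are accurate to a few percent at any Dingle factor. They are in fact exact, the sum by Eq. (18) and the difference because it has $\kappa=0$. The agreement does not extend to unequal masses. For a mass ratio 1:4 in the clean limit, the difference line has only 0.40 of its second-order amplitude.

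The fundamental harmonic obeys a simple law even when temperature, broadening and background act together. Suppose that the thermally averaged DOS rises monotonically from mid-gap ($\phi=0$) to the level centre ($\phi=\pi$). This is true of unsplit Lorentzian levels of any width at any temperature [20]. Then, for every $g_{bkg}$,

$$\Phi_F=-\frac1{g_0}\left(\frac{g_0}{g_0+g_{bkg}}\right)^{N-1}\prod_{\alpha=1}^N\zeta_\alpha R_{\alpha1},\qquad \frac\pi4\le\zeta_\alpha\le\frac4\pi . \tag{19}$$

To prove this, note that Eq. (15) has this form with $\zeta_\alpha=h_\alpha(1,\eta)/h_\alpha(1,0)$. Drop the band index and put $\sigma=-s$ and $\psi=\phi+\eta s$. For $0\le\eta\le1$ the variable $\psi$ increases from $0$ to $\pi$ together with $\phi$, and $\sigma$ vanishes at both ends. The slope $d\sigma/d\psi=-s'/(1+\eta s')$ decreases, so $\sigma_{\psi\psi}\le0$. Using $d\phi=d\psi+\eta\,d\sigma$ in Eq. (8) and integrating by parts, we obtain

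$$\pi h(1,\eta)=\int_0^\pi\sigma\sin\psi\,d\psi=\int_0^\pi|\sigma_{\psi\psi}|\sin\psi\,d\psi .$$

Since $\int\sigma\,d\sigma=0$, the area

$$\mathcal A=\int_0^\pi\sigma\,d\phi=\int_0^\pi\sigma\,d\psi=\frac12\int_0^\pi|\sigma_{\psi\psi}|\,\psi(\pi-\psi)\,d\psi$$

does not depend on $\eta$. The elementary inequality $1/\pi\le\sin\psi/[\psi(\pi-\psi)]\le4/\pi^2$ now gives $2\mathcal A/\pi^2\le h(1,\eta)\le8\mathcal A/\pi^3$ for all $\eta$ in $[0,1]$. Comparing $\eta$ with $0$ proves Eq. (19).

The upper bound is attained in the clean limit at $T=0$ and $\eta=\frac12$. Applying $|e^{iy}-1-iy|\le y^2/2$ to Eq. (8) also gives $|\zeta_\alpha-1|\le\eta\sum_rR_{\alpha r}^2/(r^2R_{\alpha1})$. Thus $\zeta_\alpha\to1$ for a large background or strong damping. Equation (19) proves the robustness proposed in Ref. [2] and sets its limits. No finite background or damping extinguishes $F$, but each additional band costs a factor $\eta$ and its own LK factor.

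We turn to the three-band example of Ref. [2], with equal masses, $F_A:F_B:F_C=5:13:53$, and no damping or background. Put $\xi=(3\sqrt3/2\pi)^3\approx0.566$. Equation (16) gives $g\Phi_{\mathbf k}=-9\xi/2$ for an individual frequency, $-9\xi/8$ for a sum of two, $+1$ for a difference of two, and $-1$ for $F$. Leaving aside accidental coincidences of frequencies, the amplitudes of the moment are in the ratio

$$C:F:(C-A):(C+A):B:A\approx135:71:48:37:33:13 .$$

This accounts for the large fundamental harmonic and the strong satellites $C\pm A$ reported there. By Eq. (14), the series $F,2F,\dots$ carries a fraction $F^2/(9\sum F_\alpha^2)\approx0.19$ of the total power. The satellite proposed in Ref. [2] for detecting the small pocket has $\kappa=0$. Its amplitude is therefore $\Phi_{C-A}=R_{A1}R_{C1}/g$ at any temperature, broadening and background.

Three bands of equal mass also provide a null experiment. For the frequency $F_A+F_B-2F_C$, Eq. (12) gives

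$$\Phi_{\mathbf k}=-g_A\left(V_{AB}V_{AC}+V_{AB}V_{BC}-2V_{AC}V_{BC}\right)h_A(1,q_A)\,h_B(1,q_B)\,h_C(-2,q_C). \tag{20}$$

The bracket vanishes at $U=0$, but not in general. For example, if only $U_{CC}$ is nonzero, Eq. (4) gives it the value $2g_AU_{CC}/g^2$ to first order. Oscillations of the chemical potential alone cannot produce this combination, however strong they are.

Finally, we comment on the range of validity. The derivation of Eqs. (12) and (14) from Eq. (5) uses only the symmetry of $V$ and the condition $J>0$. It therefore extends to attractive interactions as long as $J$ remains positive. On the same condition it includes the Shoenberg effect. In a stack with layer spacing $d$, the usual linearization of the phases in $B-H=4\pi M/d$ adds $-4\pi p^2F_\alpha F_\beta/(g_\alpha g_\beta H^2d)$ to $V_{\alpha\beta}$. If $J$ changes sign, Eq. (5) has several solutions and our formulas do not apply. Magnetic breakdown, level widths that oscillate through interband scattering, and correlations beyond the Landau energy are outside the model.

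In conclusion, we have reduced the dHvA spectrum of a canonical Fermi liquid with any number of bands to explicit one-band integrals, Eq. (12). The combination frequencies redistribute the LK spectral power without changing its total. In the model of Alexandrov and Bratkovsky, the fundamental amplitude is $\eta^{N-1}\prod_\alpha R_{\alpha1}$ times its undamped, background-free value, to within a factor $4/\pi$ per band, at all temperatures, Dingle widths and backgrounds.

---

[1] A.S. Alexandrov and A.M. Bratkovsky, Phys. Rev. Lett. **76**, 1308 (1996).

[2] A.S. Alexandrov and A.M. Bratkovsky, Phys. Lett. A **234**, 53 (1997).

[3] M. Nakano, J. Phys. Soc. Jpn. **66**, 19 (1997).

[4] R.A. Shepherd *et al.*, Phys. Rev. B **60**, R11277 (1999).

[5] V. Leeb, N. Huber, C. Pfleiderer, J. Knolle, and M.A. Wilde, arXiv:2408.15092.

[6] T. Champel and V.P. Mineev, Phil. Mag. B **81**, 55 (2001); P. Grigoriev, JETP **92**, 1090 (2001).

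[7] A.S. Alexandrov and A.M. Bratkovsky, Phys. Rev. B **63**, 033105 (2001); A.M. Bratkovsky and A.S. Alexandrov, *ibid.* **65**, 035418 (2002). The second paper obtains, to second order, the suppression of two-band combinations by background and damping.

[8] T. Champel, Phys. Rev. B **65**, 153403 (2002); arXiv:cond-mat/0310301.

[9] A. Audouard *et al.*, arXiv:1110.3696; A. Audouard and J.-Y. Fortin, C. R. Physique **14**, 15 (2013).

[10] A.S. Alexandrov and A.M. Bratkovsky, arXiv:cond-mat/0207173.

[11] J.-Y. Fortin, E. Perez, and A. Audouard, Phys. Rev. B **71**, 155101 (2005). The equation number refers to arXiv:cond-mat/0406596.

[12] A.A. Allocca and N.R. Cooper, arXiv:2103.08617.

[13] Y. Wang, arXiv:2506.20735.

[14] D. Shoenberg, *Magnetic Oscillations in Metals* (Cambridge Univ. Press, Cambridge, 1984).

[15] F.H. Fenlon, J. Acoust. Soc. Am. **51**, 284 (1972). His products of Bessel functions are the acoustic analogue of Eq. (13) for sinusoidal $s_\alpha$.

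[16] I.J. Good, Proc. Cambridge Philos. Soc. **56**, 367 (1960); I.P. Goulden and D.M. Kulkarni, J. Combin. Theory A **80**, 295 (1997).

[17] For Lorentzian levels $R_{\alpha r}=\rho_\alpha^r\,rX_\alpha/\sinh rX_\alpha$, with $X_\alpha=2\pi^2k_BT/\hbar\omega_\alpha$. Spin is included by doubling $p$ and $g_\alpha$ and inserting the usual spin factor in $R_{\alpha r}$.

[18] One has $\Phi=\max_{\mathbf y}\{-\frac12\mathbf y^TV\mathbf y-\sum_\alpha w_\alpha(\theta_\alpha-g_\alpha(V\mathbf y)_\alpha)/g_\alpha\}$, because the expression in braces is stationary at $\mathbf y=\mathbf s$ and has the Hessian $-V^{1/2}\Lambda V^{1/2}\le0$. As $T\to0$ the $w_\alpha$ converge uniformly, and hence so does $\Phi$. The $s_\alpha$ converge boundedly almost everywhere, so $G_\alpha$ and $h_\alpha$ converge too.

[19] J.W. Moon, *Counting Labelled Trees* (Canadian Mathematical Congress, Montreal, 1970). Both formulas are polynomial identities and hold for weights of either sign.

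[20] The function $1+s'$ is the circular convolution of two kernels, evaluated at $\phi-\pi$. One is the Poisson kernel $1+2\sum\rho^r\cos r\phi$. The other is $1+2\sum(rX/\sinh rX)\cos r\phi$, which is an increasing linear function of the Jacobi function $\mathrm{dn}^2(K\phi/\pi)$ with $\pi K'/K=X$. Both are positive, even and decreasing on $[0,\pi]$, so each is a positive superposition of indicator functions of centred arcs. The overlap of two arcs cannot grow as their centres move apart. The convolution therefore also decreases on $[0,\pi]$.
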